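\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\def\e{\varepsilon}
\def\CC{{\mathbb C}}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\T{{\mathcal T}}
\def\la{\lambda}
\def\ka{\kappa}
\def\sgn{{\rm sgn}\,}
\def\card{{\rm card}\,}

\begin{document}
\title[Exact pavings and zero patterns]{Exact pavings and zero patterns of arbitrary operator tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that any $k$ selfadjoint matrices have a common orthonormal basis which splits into at most $k+1$ parts, on each of which all of the matrices are diagonal. This bound does not depend on the size of the matrices, and fewer than $k$ parts do not suffice. More generally, zeros can be prescribed on any symmetric set of off-diagonal positions occupying at most a fraction $c/k$ of each row, both for matrices and for bounded operators on an infinite-dimensional Hilbert space. The order $1/k$ is optimal. In particular, every bounded operator has a matrix in which every sixth off-diagonal vanishes, and an operator system of dimension $d$ has chromatic number at most $d$.
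\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a separable complex Hilbert space of finite or infinite dimension, and let $B(H)$ be the algebra of bounded operators on $H$. An orthonormal basis $(u_n)$ turns $T\in B(H)$ into the matrix $(\langle Tu_j,u_n\rangle)$. Which entries of this matrix can be made zero by a choice of the basis, whatever $T$ may be? For one selfadjoint operator, the diagonal form and the Jacobi form are the classical answers. Much less is known for a general operator, that is, for a pair of selfadjoint ones, and for longer tuples.

In infinite dimensions there are two general results. The first goes back to Weiss \cite{Weiss}, see also \cite{PPW}: every finite tuple is block tridiagonal, with finite blocks of exponentially growing sizes. The second is due to M\"uller and Tomilov \cite{MT}, who posed the problem of determining how arbitrary the matrix of a given tuple can be. They call a set $B$ of off-diagonal positions \emph{admissible} if for each $m$ there is $n>m$ such that none of the positions $(n,j)$, $(j,n)$ with $j\le m$ lies in $B$. By \cite[Theorem 1.2]{MT}, every finite tuple has a matrix vanishing on a given admissible set. They also point out that admissibility is not necessary.

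In finite dimensions the question was studied for a single matrix in \cite{DJ}, \cite{HS}, \cite{AD1} and \cite{AD2}. The closest to the present paper is the work of An and \DJ okovi\'c \cite{AD1}, \cite{AD2}. They found a cohomological condition that is sufficient for a set of zeros to be attainable, and used it to obtain several analogues of Schur's triangularization theorem.

We consider the case of zero entries in the problem of M\"uller and Tomilov, with no assumptions on the operators. For $\T=(T_1,\dots,T_k)\in B(H)^k$ put
\[
\langle \T x,y\rangle=(\langle T_1x,y\rangle,\dots,\langle T_kx,y\rangle).
\]
Passing to real and imaginary parts, we may restrict ourselves to selfadjoint tuples. A \emph{pattern} on a finite or countable set $I$ is a symmetric subset of $I\times I$ that misses the main diagonal. A pattern $B$ is \emph{$k$-universal} if for every $k$-tuple $\T$ of selfadjoint operators on a space of dimension $\card I$ there is an orthonormal basis $(u_n)_{n\in I}$ such that
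\begin{equation}\label{zeros}
\langle \T u_j,u_n\rangle=0,\qquad (n,j)\in B.
\end{equation}

\begin{problem}\label{problem}
Which patterns are $k$-universal? In particular, is a pattern $k$-universal as soon as it occupies a small enough fraction of each row?
\end{problem}

The basic test case is the periodic pattern
\[
\Pi_r=\{(n,j):\ n\ne j,\ n\equiv j \pmod r\}.
\]
On $\NN$ it is not admissible for any $r$. Zeros on $\Pi_r$ amount to a splitting of the basis into $r$ parts, on each of which the tuple is diagonal. We call such a splitting an \emph{exact paving}. In the Kadison--Singer paving theorem \cite{MSS} the basis is given, and the off-diagonal part of each block is only made small. Here the basis may be chosen, but these parts must vanish.

Let $\dim H=N<\infty$. Choosing vectors one at a time, one finds a subspace of dimension at least $N/(k+1)$ on which $\T$ is diagonal. Iteration gives an exact paving with about $(k+1)\log N$ parts. Our first result removes the dependence on $N$, and is sharp for odd $k$. Throughout the paper,
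\[
\ka=\ka(k)\quad\text{is the odd one of the numbers $k$ and $k+1$.}
\]

\begin{theorem}\label{paving}
Let $\dim H=N<\infty$, and let $\T\in B(H)^k$ be selfadjoint. Then there is an orthonormal basis $(u_n)_{n=1}^N$ such that
\[
\langle \T u_j,u_n\rangle=0\qquad\text{whenever } n\ne j \text{ and } n\equiv j\pmod \ka.
\]
If $N>(k-1)^2$, then almost every selfadjoint $k$-tuple has no exact paving with fewer than $k$ parts.
\end{theorem}

Thus every square matrix is unitarily equivalent to a $3\times3$ block matrix whose three diagonal blocks are diagonal matrices. At the cost of a constant, the structure of the pattern is irrelevant.

\begin{theorem}\label{degree}
A pattern on $\{1,\dots,N\}$ with at most $N/(400k)$ positions in each row is $k$-universal. Conversely, a $k$-universal pattern has on average at most $(N-1)/k$ positions in a row.
\end{theorem}

To state the infinite-dimensional result we need a fractional form of admissibility. Let $\delta\ge0$. We say that a pattern $B$ on $\NN$ is \emph{$\delta$-admissible} if for every finite list $j_1,\dots,j_s\in\NN$, repetitions being allowed, there are infinitely many $n$ with
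\[
\card\{i\le s:\ (n,j_i)\in B\}\le\delta s.
\]
The $0$-admissible patterns are precisely the admissible ones. A pattern all of whose rows have upper density at most $\delta$ is $\delta$-admissible (Lemma \ref{density}), and $\Pi_r$ is $(1/r)$-admissible.

\begin{theorem}\label{main}
Let $B$ be a pattern on $\NN$. If $B$ is $\delta$-admissible for some $\delta<1/(2\ka)$, or if $B=\Pi_{2\ka}$, then $B$ is $k$-universal. On the other hand, for every $k\ge3$ there is a $2/(k-2)$-admissible pattern which is not $k$-universal.
\end{theorem}

So the answer to the second question of Problem \ref{problem} is positive in every dimension, and the critical fraction is of order $1/k$. The case $\delta=0$ of Theorem \ref{main} is \cite[Theorem 1.2]{MT}. Since a pattern is admissible if and only if it is $\delta$-admissible for all $\delta>0$, that result is also the limit of Theorem \ref{main} as $k\to\infty$. For a single operator we obtain the following statement.

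\begin{corollary}\label{six}
Let $H$ be infinite-dimensional and let $T\in B(H)$ be arbitrary. Let $\Lambda\subset\NN$ be either $6\NN$ or any set of lower density less than $1/6$. Then there is an orthonormal basis $(u_n)_{n=1}^\infty$ such that $\langle Tu_j,u_n\rangle=0$ whenever $|n-j|\in\Lambda$.
\end{corollary}

Further consequences, for powers of an operator, for positive operators and for colourings of operator systems, are given in Section \ref{conseq}.

The constructions of \cite{MT} choose basis vectors one by one, and admissibility supplies, again and again, a vector which is subject to no constraints from the early ones. For $\Pi_r$ there are no such vectors. We find whole finite groups of basis vectors at once, as a zero of a section of a vector bundle over a flag manifold. This use of the Euler class is taken from \cite{AD1}. The new point is that, for the patterns above, the class can be evaluated by a convexity argument in which no cancellation occurs. The passage to infinite dimensions combines Theorem \ref{paving} with Weiss's block form and a combinatorial decomposition of the index set.

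We end this section with what is not proved here. For even $k$ we do not know whether $k$ parts suffice in Theorem \ref{paving}. Theorems \ref{degree} and \ref{main} determine the thresholds only up to absolute constants. Nor is Theorem \ref{main} a characterization, since the zeros of a block tridiagonal form are not $\delta$-admissible for any $\delta<1$. Finally, we do not treat the main diagonal or non-zero entries. These require assumptions on $\T$, see \cite{MT}.

\section{Preliminaries and notations}

\subsection{The relevance of flag manifolds}

Here and in Sections \ref{secpaving} and \ref{secfinite} we index bases of $\CC^N$ by $0,\dots,N-1$, and $S_N$ is the group of permutations of this set. For a polynomial $h\in\ZZ[x_0,\dots,x_{N-1}]$ which is homogeneous of degree $N(N-1)/2$, put
\[
\la(h)=\sum_{\sigma\in S_N}\sgn\sigma\cdot\Bigl(\text{coefficient of }\prod_i x_i^{\sigma(i)}\text{ in }h\Bigr).
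\]
We will repeatedly use that a monomial $\prod_i x_i^{\alpha_i}$ can contribute to $\la(h)$ only if
\begin{equation}\label{sphere}
\sum_{i=0}^{N-1}\alpha_i^2=\sum_{i=0}^{N-1} i^2 .
\end{equation}

Let $(m_{ij})$ be a symmetric $N\times N$ array of non-negative integers with zero diagonal. We call it \emph{solvable} if the following holds. Whenever $m_{ij}$ operators on $\CC^N$ are assigned to each pair $i>j$, there is an orthonormal basis $(u_i)$ such that $\langle Au_j,u_i\rangle=0$ for all $i>j$ and all $A$ assigned to the pair $(i,j)$. Clearly a pattern $B$ is $k$-universal if there is a solvable array with $m_{ij}\ge k$ on $B$.

The next lemma is the criterion of An and \DJ okovi\'c, see \cite{AD1} and \cite[Section 3]{AD2}, stated for several matrices. We include its proof.

\begin{lemma}\label{euler}
Let $f=\prod_{i>j}(x_i-x_j)^{m_{ij}}$. Suppose that there is a monomial $g$ such that $fg$ has degree $N(N-1)/2$ and $\la(fg)\neq0$. Then $(m_{ij})$ is solvable.
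\end{lemma}

\begin{proof}
Let $\mathcal F$ be the manifold of ordered $N$-tuples $(L_0,\dots,L_{N-1})$ of mutually orthogonal lines in $\CC^N$. Regard each $L_i$ as a line bundle over $\mathcal F$. By Borel's theorem \cite{Borel}, the kernel of the homomorphism
\[
\ZZ[x_0,\dots,x_{N-1}]\to H^*(\mathcal F,\ZZ),\qquad x_i\mapsto c_1(L_i),
\]
is the ideal $\mathcal I$ generated by the elementary symmetric polynomials of positive degree.

An operator $A$ assigned to $(i,j)$ defines the continuous section $P_{L_i}A|_{L_j}$ of ${\rm Hom}(L_j,L_i)$, where $P_{L_i}$ is the orthogonal projection onto $L_i$. Together, these sections form a section of
\[
E=\bigoplus_{i>j}{\rm Hom}(L_j,L_i)^{\oplus m_{ij}},
\]
and any zero of this section gives the required basis. Suppose that it has no zeros. Then the top Chern class of $E$, which is the image of $f$, vanishes. Hence $fg\in\mathcal I$.

Write $\mathcal Ah=\sum_\sigma \sgn\sigma\cdot h(x_{\sigma(0)},\dots,x_{\sigma(N-1)})$. Then $\la(h)$ is the coefficient of $\prod_i x_i^i$ in $\mathcal Ah$. The polynomial $fg$ is a sum of products $pq$, where $p$ is symmetric and $\deg q<N(N-1)/2$. An alternating polynomial of degree less than $N(N-1)/2$ is zero, so $\mathcal A(pq)=p\,\mathcal Aq=0$. Thus $\la(fg)=0$, a contradiction.
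\end{proof}

\subsection{Two further tools}

We need the lopsided local lemma of Erd\H os and Spencer \cite{ES}, in the form for random bijections given by Lu and Sz\'ekely \cite{LS}. We say that two injections \emph{meet} if their domains intersect or their ranges intersect.

\begin{theorem}\label{lll}
Let $\pi$ be a uniformly distributed random bijection between finite sets $V$ and $Y$. Let $(\varphi_a)$ be a finite family of injections from subsets of $V$ into $Y$. Suppose that numbers $z_a\in[0,1)$ satisfy
\[
\mathbb P(\pi\text{ extends }\varphi_a)\le z_a\prod_{b\ne a:\ \varphi_b\text{ meets }\varphi_a}(1-z_b)
\]
for all $a$. Then some bijection $V\to Y$ extends none of the $\varphi_a$.
\end{theorem}

The second tool is the block tridiagonal form of \cite{Weiss} and \cite{PPW}.

\begin{lemma}\label{blocks}
Let $H$ be infinite-dimensional, let $\T\in B(H)^k$ be selfadjoint, and let positive integers $d_i$ satisfy $d_{i+1}\ge kd_i+1$. Then $H=\bigoplus_{i=1}^\infty H_i$, where $\dim H_i=d_i$ and $\langle\T x,y\rangle=0$ for all $x\in H_i$ and $y\in H_l$ with $|i-l|\ge2$.
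\end{lemma}

\begin{proof}
Fix an orthonormal basis $(e_i)$ and any subspace $H_1$ of dimension $d_1$. Given $M_i=H_1\oplus\dots\oplus H_i$, choose a subspace $M_{i+1}$ of dimension $\dim M_i+d_{i+1}$ containing $M_i$, $e_i$ and $T_1H_i,\dots,T_kH_i$. Put $H_{i+1}=M_{i+1}\ominus M_i$. The subspaces $H_i$ span $H$, and $T_tH_i\perp H_l$ for $l\ge i+2$. The case $l\le i-2$ follows by selfadjointness.
\end{proof}

\subsection{Some notations}

For a pattern $B$, let $B_j=\{n:(n,j)\in B\}$ be its $j$-th row. The elements of $B_j$ are the \emph{neighbours} of $j$. Two sets $U,V$ of indices are \emph{unlinked} if $B\cap(U\times V)=\emptyset$. Note that $\card B$ counts ordered pairs, and that $k$-universality is not affected by a relabelling of the indices.

\section{Exact pavings}\label{secpaving}

We start with the usual dimension count. Its second part will be needed in infinite dimensions.

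\begin{lemma}\label{count}
Let $B$ be a pattern on $N$ indices, and let $b=\card B$.
\begin{itemize}
\item[(a)] If $kb>N(N-1)$, then the selfadjoint $k$-tuples on $\CC^N$ satisfying \eqref{zeros} in some orthonormal basis form a Lebesgue null set.
\item[(b)] If $kb>2N(N-1)$, then the same is true even if the basis is not required to be orthonormal.
\end{itemize}
\end{lemma}

\begin{proof}
Condition \eqref{zeros} depends only on the lines $\CC u_n$. The $N$-tuples of mutually orthogonal lines form a manifold of real dimension $N(N-1)$, and the $N$-tuples of linearly independent lines form one of real dimension $2N(N-1)$. For a fixed basis, the selfadjoint tuples satisfying \eqref{zeros} form a subspace of real dimension $k(N^2-b)$. These subspaces make up a smooth vector bundle whose total space has, in either case, dimension less than $kN^2$. Its image in the $kN^2$-dimensional space of all selfadjoint tuples is therefore null.
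\end{proof}

The proof below rests on the extreme monomials of an odd power of the Vandermonde determinant. Their special role is familiar from the expansion of Laughlin's wave functions, see \cite{DGIL}.

\begin{proof}[Proof of Theorem \ref{paving}]
Let $m_{ij}=\ka$ if $i\neq j$ and $i\equiv j\pmod\ka$, and $m_{ij}=0$ otherwise. We show that this array is solvable.

Write $i=\ka\rho(i)+c(i)$ with $0\le c(i)<\ka$. Let $\Gamma\subset S_N$ be the group of permutations preserving every residue class modulo $\ka$. Applying Vandermonde's formula to each class, we get
\[
\prod_{i>j,\ i\equiv j}(x_i-x_j)=\sum_{\tau\in\Gamma}\sgn\tau\prod_i x_i^{\rho(\tau(i))}.
\]
The polynomial $f$ of Lemma \ref{euler} is the $\ka$-th power of this expression. Put $g=\prod_i x_i^{c(i)}$. Since $\tau(i)=\ka\rho(\tau(i))+c(i)$ for $\tau\in\Gamma$, we have
\begin{equation}\label{average}
fg=\sum_{\tau_1,\dots,\tau_\ka\in\Gamma}\sgn\tau_1\cdots\sgn\tau_\ka\,\prod_i x_i^{(\tau_1(i)+\dots+\tau_\ka(i))/\ka}.
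\end{equation}
In particular, $fg$ has degree $N(N-1)/2$.

Each exponent vector in \eqref{average} is the mean of $\ka$ vectors lying on the sphere \eqref{sphere}. By strict convexity, it lies on that sphere only if $\tau_1=\dots=\tau_\ka$. So only these terms contribute to $\la(fg)$. As $\ka$ is odd,
\[
\la(fg)=\sum_{\tau\in\Gamma}(\sgn\tau)^{\ka+1}=\card\Gamma\ne0 .
\]
Lemma \ref{euler} now gives the first assertion.

For the second one, consider a partition of the indices into $r\le k-1$ parts. The corresponding pattern has $b\ge N^2/r-N$ positions. If $N>(k-1)^2$, then
\[
kb\ge \frac{kN^2}{k-1}-kN=N(N-1)+N\,\frac{N-(k-1)^2}{k-1}>N(N-1).
\]
There are finitely many partitions, so Lemma \ref{count}(a) completes the proof.
\end{proof}

\section{Prescribing zeros: finite matrices}\label{secfinite}

For a general pattern the polynomial $f$ has no product structure to exploit. The convexity argument survives, however, if the prescribed zeros in each row keep a suitable distance from the main diagonal.

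\begin{proposition}\label{spacing}
Suppose that for all $i$ and all $L\in\NN$,
\begin{equation}\label{spread}
\sum_{j:\ 0<i-j\le L}m_{ij}\le\frac L2\qquad\text{and}\qquad\sum_{j:\ 0<j-i\le L}m_{ij}\le\frac L2 .
\end{equation}
Then $(m_{ij})$ is solvable.
\end{proposition}

\begin{proof}
Consider the multigraph with $m_{ij}$ edges between $i$ and $j$. For $i>j$, such an edge $w$ has upper end $i$, lower end $j$ and length $\ell(w)=i-j$. Thus $f$ has one factor $x_i-x_j$ for each edge.

Let $d_i$ be the number of edges with upper end $i$. By \eqref{spread}, $d_i\le i/2$. So $g=\prod_i x_i^{i-d_i}$ is a monomial, and $fg$ has degree $N(N-1)/2$.

Expand $fg$. Its terms correspond to the sets $F$ of those edges in whose factor we select $-x_j$ rather than $x_i$. Let $a_i$ be the number of edges in $F$ with upper end $i$, and $b_i$ the number of those with lower end $i$. The term corresponding to $F$ has exponents $\alpha_i=i-a_i+b_i$. Since $\sum_i i(a_i-b_i)=\sum_{w\in F}\ell(w)$, we have
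\begin{equation}\label{norm}
\sum_i\alpha_i^2=\sum_i i^2-2\sum_{w\in F}\ell(w)+\sum_i(a_i-b_i)^2 .
\end{equation}
By \eqref{spread}, among the edges of $F$ with upper end $i$ the $s$-th shortest has length at least $2s$. The same holds for lower ends. Hence
\[
\sum_{w\in F}\ell(w)\ge\sum_i a_i(a_i+1)\qquad\text{and}\qquad\sum_{w\in F}\ell(w)\ge\sum_i b_i(b_i+1).
\]
Substituting the sum of these inequalities into \eqref{norm}, we obtain
\[
\sum_i\alpha_i^2\le\sum_i i^2-\sum_i(a_i+b_i)=\sum_i i^2-2\,\card F .
\]
In view of \eqref{sphere}, only $F=\emptyset$ contributes to $\la(fg)$. The corresponding term is $\prod_i x_i^i$. So $\la(fg)=1$, and Lemma \ref{euler} applies.
\end{proof}

Next we show that any pattern with short rows can be relabelled so as to satisfy \eqref{spread}.

\begin{lemma}\label{order}
Let $B$ be a pattern on a set $V$ of $N$ elements, whose rows have at most $N/(400k)$ elements each. Then there is a bijection $\pi:V\to\{0,\dots,N-1\}$ with the following property. For all $v\in V$ and $L\in\NN$, at most $L/(2k)$ neighbours $w$ of $v$ satisfy $0<\pi(w)-\pi(v)\le L$, and at most $L/(2k)$ of them satisfy $0<\pi(v)-\pi(w)\le L$.
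\end{lemma}

\begin{proof}
Let $D$ be the largest size of a row. We may assume that $D\ge1$, so that $N\ge400$.

For $1\le s\le D$, a \emph{cluster of order $s$} consists of an index $v$, a set $W$ of $s$ neighbours of $v$, and an injection $\varphi:\{v\}\cup W\to\{0,\dots,N-1\}$ such that all points of $\varphi(W)$ lie on one side of $\varphi(v)$, at distances less than $2ks$ from it. It suffices to find $\pi$ extending the injection of no cluster. Indeed, if $s$ neighbours of $v$ are then placed on one side of $\pi(v)$ within distance $L$, we must have $L\ge 2ks$.

A random bijection extends a given cluster of order $s$ with probability
\begin{equation}\label{prob}
\frac1{N(N-1)\cdots(N-s)}\le\Bigl(\frac{400}{399N}\Bigr)^{s+1}.
\end{equation}
Put
\[
Q_s=2N\binom Ds(2ks)^s\le 2N(2ekD)^s .
\]
A fixed index plays the role of $v$ in at most $Q_s$ clusters of order $s$: we choose $\varphi(v)$, the side, the set $W$ and the places of its elements. The same index belongs to $W$ in at most $sQ_s$ such clusters, because $D\binom{D-1}{s-1}=s\binom Ds$.

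Similarly, a fixed point $p\in\{0,\dots,N-1\}$ equals $\varphi(v)$ in at most $Q_s$ clusters of order $s$. It belongs to $\varphi(W)$ in at most $sQ_s$ of them: we choose $v$, $W$, the element of $W$ placed at $p$, the side, and then the remaining $s$ places in at most $2ks$ ways each.

Give each cluster of order $s$ the weight $z=(2/N)^{s+1}$, and put $y=4ekD/N$. Then $y\le e/100<0.028$. The total weight of all clusters involving a fixed index, or a fixed point, is at most
\[
\sum_{s\ge1}(s+1)Q_s\Bigl(\frac2N\Bigr)^{s+1}\le4\sum_{s\ge1}(s+1)y^s=4\bigl((1-y)^{-2}-1\bigr)<\frac14 .
\]
Hence the product of the numbers $1-z$ over these clusters is at least $3/4$. A cluster of order $s$ involves $s+1$ indices and $s+1$ points. So for such a cluster the right-hand side in Theorem \ref{lll} is at least
\[
\Bigl(\frac2N\Bigr)^{s+1}\Bigl(\frac34\Bigr)^{2(s+1)}=\Bigl(\frac9{8N}\Bigr)^{s+1}.
\]
This exceeds \eqref{prob}, and Theorem \ref{lll} yields $\pi$.
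\end{proof}

\begin{proof}[Proof of Theorem \ref{degree}]
Relabel the indices by the bijection of Lemma \ref{order}. Then the array equal to $k$ on $B$ and to $0$ elsewhere satisfies \eqref{spread}. By Proposition \ref{spacing}, $B$ is $k$-universal. The converse assertion is Lemma \ref{count}(a).
\end{proof}

\section{Prescribing zeros: general case}\label{secgeneral}

In this section $B$ is a pattern on $\NN$. We call a finite set $V\subset\NN$ \emph{split} if it is a disjoint union of $\ka$ pairwise unlinked sets, its \emph{cells}, whose sizes differ by at most one. The following lemma reduces Theorem \ref{main} to combinatorics.

\begin{lemma}\label{chain}
Suppose that $\NN$ is a disjoint union of non-empty split sets $V_1,V_2,\dots$ such that, for every $i$, the sets $V_i$ and $V_{i+1}$ are unlinked and
\[
\card V_{i+1}\ge k\,\card V_i+1 .
\]
Then $B$ is $k$-universal.
\end{lemma}

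\begin{proof}
Let $\T\in B(H)^k$ be selfadjoint. Take the decomposition $H=\bigoplus H_i$ of Lemma \ref{blocks} with $d_i=\card V_i$, and apply Theorem \ref{paving} to the compression of $\T$ to each $H_i$. Up to order, the residue classes modulo $\ka$ in $\{1,\dots,d_i\}$ have the same sizes as the cells of $V_i$. So we obtain an orthonormal basis $(u_n)_{n\in V_i}$ of $H_i$ such that $\langle\T u_j,u_n\rangle=0$ for distinct $n,j$ in the same cell. Together these vectors form an orthonormal basis of $H$.

Let $(n,j)\in B$, with $n\in V_i$ and $j\in V_l$. Then either $i=l$ and $n,j$ lie in the same cell, or $|i-l|\ge2$. In both cases $\langle \T u_j,u_n\rangle=0$.
\end{proof}

We will use $\delta$-admissibility in a dual form.

\begin{lemma}\label{measure}
Let $B$ be $\delta$-admissible, $m\in\NN$ and $\e>0$. Then there is a finitely supported probability measure $\nu$ on $\{n:n>m\}$, with atoms of mass at most $\e$, such that $\nu(B_j)\le\delta$ for all $j\le m$.
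\end{lemma}

\begin{proof}
Let $F=\{1,\dots,m\}$. Let $\mathcal S$ be the family of all $S\subset F$ such that $B_n\cap F=S$ for infinitely many $n$. A probability measure $\omega$ on $F$ with rational values is the empirical measure of a finite list. So $\omega(B_n\cap F)\le\delta$ for infinitely many $n$, and therefore $\min_{S\in\mathcal S}\omega(S)\le\delta$. By continuity, the last inequality holds for all probability measures $\omega$ on $F$.

By von Neumann's minimax theorem, there is a probability measure $q$ on $\mathcal S$ with $q\{S:j\in S\}\le\delta$ for every $j\in F$. To obtain $\nu$, distribute each mass $q(\{S\})$ equally among sufficiently many integers $n>m$ with $B_n\cap F=S$.
\end{proof}

We also need a necessary condition for universality.

\begin{proposition}\label{necessary}
If $B$ is $k$-universal, then for every $N$ there is a set $V\subset\NN$ of $N$ elements with
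\[
\card\bigl(B\cap(V\times V)\bigr)\le\frac{2N(N-1)}k .
\]
\end{proposition}

\begin{proof}
Suppose that this fails for some $N$. There are countably many sets $V$ of $N$ elements. So by Lemma \ref{count}(b) there is a selfadjoint $k$-tuple $\T_0$ on $\CC^N$ which, for every such $V$, vanishes on $B\cap(V\times V)$ in no basis of $\CC^N$ indexed by $V$.

Let $\T=\T_0\oplus0$ on $\CC^N\oplus\ell^2$, and let $P$ be the orthogonal projection onto $\CC^N$. Take an orthonormal basis $(u_n)$ satisfying \eqref{zeros}. The vectors $Pu_n$ span $\CC^N$, so $(Pu_n)_{n\in V}$ is a basis of $\CC^N$ for some $V$. But $\langle\T_0Pu_j,Pu_n\rangle=\langle\T u_j,u_n\rangle=0$ for $(n,j)\in B$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
First let $B=\Pi_{2\ka}$. For odd $i$, let $V_i$ consist of the smallest $(k+1)^i$ not yet used elements of each of the residue classes $1,\dots,\ka$ modulo $2\ka$. For even $i$, do the same with the classes $\ka+1,\dots,2\ka$. Then Lemma \ref{chain} applies.

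Now let $B$ be $\delta$-admissible with $\delta<1/(2\ka)$. We construct sets $V_i$ as in Lemma \ref{chain}. Their cells will be numbered consecutively by $l=1,2,\dots$, and chosen one at a time. At each step we keep a set of possible continuations of positive measure, by the convexity argument familiar from Erd\H os's theorem on complete multipartite hypergraphs \cite{Erdos}.

Fix the following parameters:
\begin{itemize}
\item[(i)] $r=2\ka$ and $\gamma=1-r\delta>0$;
\item[(ii)] $t_l=(k+2)^{\lceil l/\ka\rceil}$ and $s(l)=\lceil l/(3\ka)\rceil$;
\item[(iii)] $\eta_0=\gamma^{r-1}$ and $\eta_l=\frac12(\gamma\eta_{l-1})^{t_l}$ for $l\ge1$.
\end{itemize}

\medskip
(A) Using Lemma \ref{measure}, choose successively probability measures $\nu_l$ with finite supports $\Omega_l$ as follows. With $m_l=\max(\{l\}\cup\Omega_1\cup\dots\cup\Omega_{l-1})$, we require that $\min\Omega_l>m_l$, that the atoms of $\nu_l$ have mass at most $\eta_l/t_l^2$, and that
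\begin{equation}\label{rows}
\nu_l(B_j)\le\delta,\qquad j\le m_l .
\end{equation}
The sets $\Omega_l$ are disjoint. Products of them are equipped with the product measures.

Call a sequence $(y_1,\dots,y_p)\in\Omega_1\times\dots\times\Omega_p$ \emph{good} if, for each $l\le p$,
\begin{equation}\label{good}
(y_l,s(l))\notin B\qquad\text{and}\qquad(y_l,y_{l'})\notin B\quad\text{for all } l'\ge1 \text{ with } 0<l-l'<r .
\end{equation}
Once the preceding terms are fixed, \eqref{good} excludes $y_l$ from at most $r$ rows $B_j$, all with $j\le m_l$. By \eqref{rows}, the elements $y_l$ satisfying \eqref{good} form a set of $\nu_l$-measure at least $\gamma$.

\medskip
(B) We construct sets $C_l\subset\Omega_l$ with $\card C_l=t_l$. Given $C_1,\dots,C_l$, let $E_l$ be the set of all
\[
(y_{l+1},\dots,y_{l+r-1})\in\Omega_{l+1}\times\dots\times\Omega_{l+r-1}
\]
such that $(y_1,\dots,y_{l+r-1})$ is good for every choice of $y_1\in C_1,\dots,y_l\in C_l$. We shall ensure that $E_l$ has measure at least $\eta_l$. For $l=0$ this holds by (A).

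Suppose that $C_1,\dots,C_{l-1}$ have been chosen. Let $E'$ consist of all $(y_l,\dots,y_{l+r-1})$ such that $(y_l,\dots,y_{l+r-2})\in E_{l-1}$ and the last term $y_{l+r-1}$ satisfies its condition \eqref{good}. That condition does not involve $y_1,\dots,y_{l-1}$. By (A), the measure of $E'$ is at least $\gamma\eta_{l-1}$.

For $y\in\Omega_l$ let $E'_y\subset\Omega_{l+1}\times\dots\times\Omega_{l+r-1}$ be the section of $E'$ at $y_l=y$. Denote by $\mu$ the measure on this product, and write $t=t_l$. Choose $z_1,\dots,z_t$ independently according to $\nu_l$. By Fubini's theorem and Jensen's inequality,
\[
\mathbb E\,\mu\bigl(E'_{z_1}\cap\dots\cap E'_{z_t}\bigr)=\int\nu_l\{y:w\in E'_y\}^t\,d\mu(w)\ge(\gamma\eta_{l-1})^t=2\eta_l .
\]
The probability that two of the $z_a$ coincide is at most $\binom t2\eta_l/t^2\le\eta_l$. Hence there are distinct $z_1,\dots,z_t$ with $\mu(E'_{z_1}\cap\dots\cap E'_{z_t})\ge\eta_l$. Put $C_l=\{z_1,\dots,z_t\}$. This intersection is contained in $E_l$, so the induction step is complete.

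Since no $E_l$ is empty, we conclude that
\begin{itemize}
\item[(a)] $C_l$ and $C_{l'}$ are unlinked whenever $0<|l-l'|<2\ka$;
\item[(b)] $C_l$ and $\{s(l)\}$ are unlinked for every $l$.
\end{itemize}

\medskip
(C) Let $W_i=C_{(i-1)\ka+1}\cup\dots\cup C_{i\ka}$. By (a), the set $W_i$ is split, with cells of size $(k+2)^i$, and $W_i$ and $W_{i+1}$ are unlinked. By (b), every $s\in\NN$ is unlinked with $W_{3s-2}\cup W_{3s-1}\cup W_{3s}$.

For each $s$ which belongs to no $W_i$, add $s$ to one of the cells of $W_{3s-1}$. Denote the resulting sets by $V_i$. They form a partition of $\NN$. Different added indices go to sets whose numbers differ by at least $3$. So every $V_i$ is split, and $V_i$ and $V_{i+1}$ are unlinked. Finally, $\card V_i\le\ka(k+2)^i+1$, whence
\[
\card V_{i+1}\ge\ka(k+2)^{i+1}\ge k\bigl(\card V_i-1\bigr)+2(k+2)\ge k\,\card V_i+1 .
\]
By Lemma \ref{chain}, $B$ is $k$-universal.

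\medskip
(D) It remains to prove the negative assertion. Let $k\ge3$ and $p=\lfloor(k-1)/2\rfloor$, so that $(k-2)/2\le p<k/2$. For any list of length $s$, some residue class modulo $p$ contains at most $s/p$ of its terms. Hence $\Pi_p$ is $(1/p)$-admissible, and so $2/(k-2)$-admissible. Every set of $N$ indices carries at least $N^2/p-N$ positions of $\Pi_p$, and this exceeds $2N(N-1)/k$ for large $N$. By Proposition \ref{necessary}, $\Pi_p$ is not $k$-universal.
\end{proof}

Another way to weaken admissibility would be to fix $r$ and to require that any $r$ indices be unlinked with infinitely many $n$. This is not enough for any $r$ if $k\ge3$. Indeed, choose $r$-element sets $F_n\subset\{1,\dots,n-1\}$, $n>r$, so that every $r$-element subset of $\NN$ occurs infinitely often. Let $B$ consist of all off-diagonal positions except $(n,j)$ and $(j,n)$ with $j\in F_n$. Then any $N$ indices carry at least $N(N-1)-2rN$ positions of $B$, and Proposition \ref{necessary} shows that $B$ is not $k$-universal.

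\section{Powers, positive operators and operator systems}\label{conseq}

We first give a convenient test for $\delta$-admissibility.

\begin{lemma}\label{density}
Let $B$ be a pattern on $\NN$. Suppose that there are finite sets $J_p\subset\NN$ with $\card J_p\to\infty$ and
\[
\limsup_{p\to\infty}\frac{\card(B_j\cap J_p)}{\card J_p}\le\delta\qquad\text{for every } j .
\]
Then $B$ is $\delta$-admissible.
\end{lemma}

\begin{proof}
Given $j_1,\dots,j_s$, put $h(n)=\card\{i:(n,j_i)\in B\}$. The upper limit of the means of $h$ over $J_p$ is at most $\delta s$. If $h(n)\le\delta s$ held for finitely many $n$ only, this upper limit would be at least $\lfloor\delta s\rfloor+1>\delta s$.
\end{proof}

Tuples of powers are a main application in \cite{MT}. The next statement lets us annihilate a positive proportion of evenly spaced diagonals of several powers at once. Its case $m=1$ is Corollary \ref{six}.

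\begin{corollary}\label{powers}
Let $H$ be infinite-dimensional, $T\in B(H)$ and $m\in\NN$. Let $\Lambda\subset\NN$ be either $(4m+2)\NN$ or a set of lower density less than $1/(4m+2)$. Then there is an orthonormal basis $(u_n)_{n=1}^\infty$ such that
\[
\langle T^lu_j,u_n\rangle=0,\qquad |n-j|\in\Lambda,\quad l=1,\dots,m .
\]
If $T$ is invertible, the same holds for $l=\pm1,\dots,\pm m$, with $8m+2$ in place of $4m+2$.
\end{corollary}

\begin{proof}
Let $B=\{(n,j):|n-j|\in\Lambda\}$. We have
\[
\card(B_j\cap[1,p])\le\card(\Lambda\cap[1,p])+j .
\]
So if $\Lambda$ has lower density $\delta$, then $B$ is $\delta$-admissible by Lemma \ref{density}. Apply Theorem \ref{main} to the real and imaginary parts of the powers. Here $k=2m$ and $2\ka=4m+2$. In the invertible case $k=4m$ and $2\ka=8m+2$.
\end{proof}

Exact pavings also give a substitute for simultaneous diagonalization of positive operators, with a constant independent of the dimension.

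\begin{corollary}\label{dominate}
Let $T_1,\dots,T_k\in B(H)$ be positive. Then there is an orthonormal basis such that the diagonal parts $D_t$ of $T_t$ in this basis satisfy
\[
T_t\le rD_t,\qquad t=1,\dots,k,
\]
where $r=\ka$ if $H$ is finite-dimensional, and $r=2\ka$ otherwise.
\end{corollary}

\begin{proof}
Take a basis in which the tuple vanishes on $\Pi_r$, and define a unitary operator $U$ by $Uu_n=e^{2\pi in/r}u_n$. Then
\[
D_t=\frac1r\sum_{a=0}^{r-1}U^aT_tU^{-a}\ge \frac1r\,T_t .\qedhere
\]
\end{proof}

Finally, let $\mathcal S\subset B(\CC^N)$ be an operator system, that is, a selfadjoint subspace containing the identity. Following \cite{DSW}, one regards $\mathcal S$ as a noncommutative graph. An orthonormal family $(u_n)$ is \emph{independent} if $\langle Au_j,u_n\rangle=0$ for all $A\in\mathcal S$ and all $n\ne j$. The \emph{chromatic number} $\chi(\mathcal S)$, introduced by Paulsen, is the least number of independent families whose union is an orthonormal basis. For the operator system of a graph it equals the usual chromatic number, see \cite{KM}.

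\begin{corollary}\label{chromatic}
If $\dim\mathcal S=d$, then $\chi(\mathcal S)\le d$, and $\chi(\mathcal S)\le d-1$ when $d$ is even. For every $d$ and all large $N$ there is an operator system $\mathcal S$ of dimension $d$ with $\chi(\mathcal S)\ge d-1$.
\end{corollary}

\begin{proof}
The case $d=1$ is trivial. Otherwise $\mathcal S$ is spanned by the identity and $k=d-1$ selfadjoint matrices, and both assertions follow from Theorem \ref{paving}.
\end{proof}

This is an analogue of the elementary bound on the chromatic number of a graph by its maximal degree plus one. It is essential that the compressions to the colour classes are required to be diagonal, and not scalar. With scalar compressions, even two-dimensional operator systems may need arbitrarily many colours \cite{Weaver}; see also \cite{Lu}.

\end{document}
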